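\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}

\title[Embeddings into quadrics of every dimension]{Holomorphic isometric embeddings into quadrics of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(k,n)$ for which the projective line has a full holomorphic isometric embedding of degree $k$ into the quadric $Q_n$, and compute the dimension of the moduli space for all but finitely many pairs. The real standard map turns out to be rigid only in degrees two and four. Corresponding existence and dimension theorems are proved for all but finitely many polarised flag manifolds of any given dimension.
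\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Calabi \cite{Cal}, a full holomorphic isometric immersion into a complex projective space is determined by the metric of its domain, up to a unitary motion. In particular, the metric fixes the dimension of the target. Neither statement survives when the target is a quadric $Q_n=Gr_n(\R^{n+2})\subset\C P^{n+1}$. The immersions then come in families \cite{Suy}, and one metric may be realised in quadrics of several dimensions.

For the projective line, Macia, Nagatomo and Takahashi \cite{MNT} studied these families through a generalisation of do Carmo--Wallach theory. They proved that a full embedding of degree $k$ has $n\le 2k$, and that for $n=2k$ the moduli space by gauge equivalence is an open convex body of dimension $k(k-1)$. Embeddings into smaller quadrics lie on its boundary. The description has since been extended to projective spaces, Grassmannians and flag manifolds; see \cite{MN1,MN2} and the references there. It leaves open which smaller quadrics occur and how large their moduli spaces are.

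These two questions were taken up for $\C P^1$ by Chi, Xie and Xu \cite{CXX}, who described the moduli by the singular values of complex symmetric matrices. For $k\ge3$ they constructed full embeddings whenever $n/2<k\le n-1$. With $r=n-k+1\ge5$, they obtained the lower bound $r^2-11r+33$ for the dimension of the space of congruence classes \cite[Theorem 1.2]{CXX}. The case of $Q_4=Gr_2(\C^4)$ had been classified in \cite{CZ,LY,LJ}.

In this article we settle the existence question for the line. A full holomorphic isometric embedding $\C P^1\to Q_n$ of degree $k$ exists if and only if $k-1\le n\le 2k$, apart from seven listed pairs with $n\le4$ (theorem \ref{exist}). If $n\ge16$ or $n\ge k+2$, the moduli space by gauge equivalence has dimension exactly
\begin{equation}\label{formula}
k(k-1)-\binom{2k-n+1}{2}
\end{equation}
(theorem \ref{dimline}). Some exceptions to this formula are unavoidable. Among the finitely many remaining pairs we exhibit three, but we do not determine them all. We also find that the real standard map is rigid only for $k=2,4$ (theorem \ref{rigid}), which corrects a statement in \cite{MNT}.

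The same picture holds in higher dimensions. Let $L$ be an ample line bundle on a flag manifold $X$, and put $p=h^0(L)$. Except for finitely many pairs $(X,L)$ in each dimension, every quadric $Q_n$ with $p-2\le n\le 2p-2$ occurs, and we compute the dimension of each moduli space (theorem \ref{flag}).

The plan is the following. In \S2 we recall the matrix description of the moduli, and \S3 studies their regular and singular points. Existence for the line is treated in \S4 and rigidity in \S5. The dimension formula is proved in \S6 and extended to flag manifolds in \S7. Finally, \S8 passes to image equivalence.

\section{Preliminaries}

Let $X$ be a flag manifold of a compact, simply connected, semisimple group, and $L\to X$ an ample line bundle with an invariant Hermitian metric. Its Chern form is taken as the K\"ahler form of $X$, and that of $\mathcal O(1)$ as the K\"ahler form of $Q_n=\{\sum w_\alpha^2=0\}$. Put
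\[
W=H^0(X,L),\qquad p=\dim W,\qquad q=\dim H^0(X,L^2).
\]
Both spaces of sections are irreducible by the Borel--Weil theorem, so the multiplication $\mu:S^2W\to H^0(X,L^2)$ is onto. Scale the invariant inner product of $W$ so that an orthonormal basis $e=(e_j)$ satisfies $\sum|e_j|^2=1$. The basis identifies $S^2W$ with the complex symmetric matrices.

On $X$ a Hermitian line bundle is determined by its Chern form. Hence the holomorphic isometric maps $X\to Q_n$ are the maps $[F]$ with
\[
F\in W^{\oplus(n+2)},\qquad \sum F_\alpha^2=0,\qquad \sum|F_\alpha|^2=1,
\]
and the map determines $F$ up to a unit scalar. The map is \emph{full} if the $F_\alpha$ are linearly independent over $\R$. The moduli space $\M_n$ by \emph{gauge equivalence} is the set of full $F$ modulo $\mathrm O(n+2)$. The moduli space by \emph{image equivalence} is $\mathbf M_n=\M_n/S^1$.

By Takagi's factorisation, every $S\in S^2W$ can be written as
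\begin{equation}\label{takagi}
S=\sum s_j\,u_j\otimes u_j,\qquad s_1\ge\dots\ge s_p\ge0,
\end{equation}
with $(u_j)$ orthonormal. For $0\le r\le p$ put $m=p-r$, and let $\B_r(W)$ be the set of $S$ with $s_1=\dots=s_m=1$ and $s_j<1$ for $j>m$. Thus $\B_0(W)$ consists of the symmetric unitary matrices. The next description is due in substance to \cite{MNT,CXX}.

\begin{prop}\label{model}
The space $\M_n$ is empty unless $r=n+2-p$ lies in $[0,p]$. In that case $F\mapsto\sum F_\alpha\otimes F_\alpha$ identifies $\M_n$ with $\B_r(W)\cap\ker\mu$.
\end{prop}

\begin{proof}
Write $F=Ee$. Polarising $\sum|F_\alpha|^2=\sum|e_j|^2$ gives $E^*E=1$; in particular $[F]$ is an embedding. The tensor $S=\sum F_\alpha\otimes F_\alpha$ has matrix $E^TE$, and $\mu(S)=\sum F_\alpha^2$. Moreover
\begin{equation}\label{gram}
2|\re Ev|^2=|v|^2+\re(v^TSv),\qquad v\in\C^p.
\end{equation}
The real quadratic form on the right has eigenvalues $1\pm s_j$. Fullness means that $\re E:\C^p\to\R^{n+2}$ is onto, so $S\in\B_r(W)$ with $n+2=p+r$.

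Conversely, for $S\in\B_r(W)$ equation \eqref{gram} determines a real linear surjection $\re E$ onto $\R^{p+r}$, and hence $E$, up to $\mathrm O(p+r)$. Separating the Hermitian and quadratic parts of \eqref{gram} gives $E^*E=1$ and $E^TE=S$.
\end{proof}

All sets below are semialgebraic. Dimensions are real, except those of complex vector spaces and of $X$. We use freely that such a set is a finite union of manifolds, and that its dimension is at most that of an image plus that of the largest fibre \cite{BCR}.

\section{Regular and singular points}

To allow induction, in this section $W$ is any $p$--dimensional space of holomorphic sections of a line bundle, with any Hermitian inner product. We write $W^2=\mu(S^2W)$.

Fix $S_0\in\B_r(W)$ and use the basis \eqref{takagi}. The real form $|v|^2-\re(v^TS_0v)$ has kernel $\R^m$ and is positive on the orthogonal complement. For $S$ near $S_0$, let $\Phi(S)$ be the Schur complement of the corresponding form, a real symmetric $m\times m$ matrix. Then $S\in\B_{r'}(W)$ if and only if $\Phi(S)$ is semipositive of corank $p-r'$, and
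\[
d\Phi_{S_0}(\dot S)=-(\re\dot S_{ab})_{a,b\le m}.
\]
Thus $\B_r(W)$ is a submanifold of codimension $\binom{m+1}2$. Its tangent space is $\ker d\Phi$, which spans $S^2W$ over $\C$.

We shall often use the following observation.
\begin{itemize}
\item[$(*)$] If a complex linear map has rank at least $t$ on the complex span of each tangent space of a submanifold, then its fibres in that submanifold have codimension at least $t$.
\end{itemize}
Indeed, its real rank on each tangent space is at least $t$.

\begin{defn}
To $h\in(W^2)^*$ associate the form $H(u,v)=h(uv)$ on $W$; the \emph{rank} of $h$ is that of $H$. We call $h$ \emph{conormal} at $S\in\B_r(W)$ if $\re(h\circ\mu)$ vanishes on the tangent space at $S$. Equivalently, in the basis \eqref{takagi}, $H(u_i,u_j)$ is real for $i,j\le m$ and zero otherwise. The point $S$ is \emph{regular} if it has no non--zero conormal, and \emph{singular} otherwise.
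\end{defn}

The regular points of a fibre of $\mu|_{\B_r(W)}$ form a manifold of codimension $2\dim W^2$ in $\B_r(W)$.

\begin{lemma}\label{spread}
Suppose $\B_r(W)\cap\ker\mu$ has a regular point. Then for every $r\le r'\le p$ the set $\B_{r'}(W)\cap\ker\mu$ is non--empty, of dimension at least $\dim\B_{r'}(W)-2\dim W^2$.
\end{lemma}

\begin{proof}
At a regular point $\Phi|_{\ker\mu}$ is a submersion. The semipositive matrices of corank $m'\le m$ form a manifold of codimension $\binom{m'+1}2$ whose closure contains $0$.
\end{proof}

\begin{lemma}\label{split}
Let $h$ be conormal at $S$, of rank $\rho\ge1$. Put $W'=\ker H$, $V=W'^\perp$ and $p'=p-\rho$.
\begin{enumerate}
\item $S=S_V+S'$ with $S_V\in\B_0(V)$ and $S'\in\B_r(W')$. If $\mu(S)=0$, then $\rho\ge2$.
\item Let $V_\lambda$, $\lambda>0$, be the real eigenspaces of the quadratic form $\re H$. Given $h$, the tensor $S_V$ is determined by orthogonal splittings $V_\lambda=V_\lambda^+\oplus V_\lambda^-$. It therefore ranges over a set of dimension at most $\rho^2/4$.
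\item $\dim\B_r(W)-\dim\B_r(W')=\rho(\rho+1)/2+\rho(p'+r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A real orthogonal change of $u_1,\dots,u_m$ preserves \eqref{takagi} and makes $H=\mathrm{diag}(\lambda_1,\dots,\lambda_\rho,0,\dots,0)$ with real $\lambda_a\ne0$. This gives (1), since $h(\mu(S))=\sum\lambda_a$.

Let $V_\lambda^+$ be spanned over $\R$ by the $u_a$ with $\lambda_a=\lambda$, and $V_\lambda^-$ by the $iu_a$ with $\lambda_a=-\lambda$. Then $S_V=\sum\pm v\otimes v$, summed over orthonormal bases of the $V_\lambda^\pm$. The splittings of an $l$--dimensional real space form Grassmannians of dimension at most $l^2/4$, and $\sum\dim V_\lambda=\rho$. This proves (2).

Finally, (3) follows from $\dim\B_r(W)=p(p+1)/2+pr-r(r-1)/2$.
\end{proof}

\section{Embeddings of the projective line}

In \S\S4--6 we take $X=\C P^1$ and $L=\mathcal O(k)$, and write $\M_{k,n}$ for $\M_n$. Then $W$ is the space $P_k$ of polynomials of degree at most $k$, also regarded as binary forms, and
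\[
p=k+1,\qquad q=2k+1,\qquad r=n-k+1,\qquad m=2k-n.
\]
An orthonormal basis is $e_j=c_jz^j$, $0\le j\le k$, with $c_j^2=\binom kj$. The equation $\mu(S)=0$ reads
\begin{equation}\label{anti}
\sum_{i+j=t}c_ic_jS_{ij}=0,\qquad 0\le t\le 2k.
\end{equation}
For even $k$, the $\SU(2)$--invariant solutions are the multiples of $J=\sum(-1)^je_j\otimes e_{k-j}$. The tensor $J\in\M_{k,k-1}$ gives the \emph{real standard map}. Our solutions will mostly be built from closed polygons in $\C$.

\begin{lemma}\label{polygon}
Let $s\le k$ and $b_j=c_jc_{s-j}$. Suppose that $s\ge8$, or $s=6$, or $s=4<k$. Then there are unit complex numbers $\epsilon_j=\epsilon_{s-j}$, whose squares are not all equal, with $\sum_{j=0}^s\epsilon_jb_j=0$.
\end{lemma}

\begin{proof}
We need a non--degenerate polygon with sides $2b_j$ for $j<s/2$, together with $b_{s/2}$ if $s$ is even. It exists if the longest side is shorter than the sum of the others. For $1\le j\le s/2$,
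\[
\frac{b_{j-1}^2}{b_j^2}=\frac{j}{s-j+1}\cdot\frac{k-s+j}{k-j+1}
\]
is less than $1$ and increases with $k$. In particular $b_{j-1}/b_j\ge j/(s-j+1)$.

If $s=2t+1\ge9$, the longest side is $2b_t$. The bounds $b_{t-i}/b_{t-i+1}\ge(t-i+1)/(t+i+1)$ increase with $t$, so comparison with $s=k=9$ gives
\[
(b_{t-1}+\dots+b_{t-4})/b_t\ge(84+36+9+1)/126>1.
\]

If $s=2t$, the longest side is $2b_{t-1}$. As $b_t>b_{t-1}$, it suffices to have $\sum_{j\le t-2}b_j\ge b_{t-1}/2$. For $t\ge4$ this follows from $(t-1)/(t+2)\ge1/2$. For $t=3$ and $k\ge7$ it follows from the case $k=7$, where $(\sqrt7+\sqrt{147})/\sqrt{735}>1/2$. For $s=k=6$ the sides are $2,12,30,20$.

For $t=2$, the required inequality $2b_1<b_2+2b_0$ is equivalent to
\[
\bigl(2-\sqrt{1-3/k}\bigr)^2<\frac{3(k-1)}{2(k-2)}.
\]
The left side is below $3/2$ for $k\ge8$. For $k=5,6,7$ it is below $1.88$, $1.68$, $1.55$, while the right side is $2$, $1.875$, $1.8$.
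\end{proof}

\begin{prop}\label{regular}
The space $\M_{k,n}$ has a regular point in the following cases:
\begin{enumerate}
\item $r=k-s$, where $s$ is even and $4\le s<k$;
\item $r=0$, where $k=9$, $k=11$ or $k\ge13$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $S=\sum\epsilon_je_j\otimes e_{\pi j}$, where $\pi$ is an involution of a set of indices and $\epsilon_j=\epsilon_{\pi j}$ has modulus one. Let $h$ be conormal and put $h_t=h(z^t)$. On the span of these $e_j$ we have $S=UU^T$ with $U$ unitary and $U^THU$ real. That is, $SHS=\bar H$, or
\begin{equation}\label{con}
\epsilon_i\epsilon_j\,c_{\pi i}c_{\pi j}\,h_{\pi i+\pi j}=c_ic_j\,\bar h_{i+j}.
\end{equation}

(1) Let $\pi j=s-j$ on $\{0,\dots,s\}$, with $\epsilon_j$ from lemma \ref{polygon}. Then $\mu(S)=0$ and $r=k-s$. Since $z^j\in\ker H$ for $j>s$, we have $h_t=0$ for $t>s$. By \eqref{con} the same holds for $t<s$. Taking $j=\pi i$ gives $\epsilon_i^2h_s=\bar h_s$ for all $i$, so $h_s=0$.

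(2) Let $\pi j=4-j$ for $j\le4$ and $\pi j=k+5-j$ for $5\le j\le k$. Since $c_j=c_{k-j}$, lemma \ref{polygon} with $s=4$ and $s=k-5$ makes $\mu(S)=0$. As before, $h_4=h_{k+5}=0$. With $\psi_j=c_j/c_{\pi j}$, equation \eqref{con} gives
\begin{equation}\label{abs}
|h_{\pi i+\pi j}|=\psi_i\psi_j|h_{i+j}|.
\end{equation}
The ratios $\gamma_j=c_{j+1}/c_j$ decrease strictly. So for $i\le3$ and $j\ge6$,
\[
\psi_{i+1}/\psi_i=\gamma_i\gamma_{3-i}>\gamma_{j-1}\gamma_{k+5-j}=\psi_j/\psi_{j-1}.
\]
Comparing \eqref{abs} for $(i,j)$ and $(i+1,j-1)$ yields $h_t=0$ for $6\le t\le k+3$. Likewise $(0,3)$ and $(1,2)$ yield $h_3=0$, because $\psi_0\psi_3=\psi_1\psi_2$ means $\binom k3^2=k^2\binom k4$, which forces $k=4$.

The remaining coefficients are paired with vanishing ones by \eqref{abs}. First, $t\leftrightarrow8-t$ disposes of $t=0,1,2,5$. Next, $5\leftrightarrow k+4$. Finally, $t\leftrightarrow2k+10-t$ disposes of $t\ge k+6$.
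\end{proof}

The next lemma also follows from the classification in $Q_4$ \cite{LY,LJ,CXX}. We give a direct proof.

\begin{lemma}\label{small}
Let $S\in\B_r(P_k)\cap\ker\mu$. If $k=3$, then $r\ge2$. If $k=4$ and $r\le1$, then $S$ is a multiple of $J$. If $k=5$, then $r\ge1$.
\end{lemma}

\begin{proof}
The symmetric polynomial $\sum S_{ij}e_i(x)e_j(y)$ is divisible by $(x-y)^2$. On the diagonal the quotient is a binary form of degree $2k-4$, depending equivariantly on $S$. Moving a zero of it to $0$ by $\SU(2)$, we may assume $S_{ij}=0$ for $i+j\le2$.

Put $\Delta=1-SS^*$, a matrix of rank $r$. If a matrix of rank at most one vanishes above some superdiagonal, then it has at most one non--zero entry on that superdiagonal. For $k=3$ and $k=4$, equation \eqref{anti} gives respectively
\[
S=\begin{pmatrix}0&0&0&\beta\\0&0&-\frac\beta3&\gamma\\0&-\frac\beta3&-\frac{2\gamma}{\sqrt3}&0\\ \beta&\gamma&0&0\end{pmatrix},\quad
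S=\begin{pmatrix}0&0&0&\xi&\alpha\\0&0&-\frac\xi{\sqrt6}&\beta&\delta\\0&-\frac\xi{\sqrt6}&\gamma&-\frac\delta{\sqrt6}&\eta\\ \xi&\beta&-\frac\delta{\sqrt6}&-\frac{\sqrt6\eta}2&0\\ \alpha&\delta&\eta&0&0\end{pmatrix},
\]
with $\alpha+4\beta+3\gamma=0$ in the second case.

Let $k=3$ and $r\le1$. Then $\Delta$ is tridiagonal, and $\Delta_{01},\Delta_{12}$ are non--zero constants times $\beta\bar\gamma$. Hence $\beta\gamma=0$. The singular values are then proportional to $(3,3,1,1)$ or $(2,\sqrt3,\sqrt3,0)$, a contradiction.

Let $k=4$ and $r\le1$. We have $\Delta_{04}=0$, and the entries $\Delta_{03},\Delta_{14}$ give $\xi\eta=0$. If $\eta=0$, then $\Delta_{02},\Delta_{24}$ give $\xi\delta=0$. Applying $z\mapsto-1/z$ if necessary, we may assume $\xi=0$.

Suppose $(\delta,\eta)\ne0$. The second superdiagonal of $\Delta$ if $\eta\ne0$, or the first if $\eta=0$, contains non--zero multiples of $\alpha,\beta,\gamma$, and $\Delta$ vanishes above it. So two of these numbers vanish, and hence all three. Row $0$ of $S$ is then zero, so the other rows are orthonormal. Rows $1$ and $4$ give $|\delta|=1$ and $\eta=0$, which row $2$ contradicts. Thus $S$ is antidiagonal with $|\alpha|=|\beta|=1\ge|\gamma|$, and this forces $\alpha=-\beta=\gamma$.

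Let $k=5$ and suppose $S$ is unitary. Let $i+j=t_1$ and $i+j=t_2$ be its first and last non--zero antidiagonals, so that $3\le t_1\le5\le t_2\le8$. A unitary antitriangular matrix is antidiagonal, and that is excluded by
\begin{equation}\label{five}
S_{05}+5S_{14}+10S_{23}=0.
\end{equation}
So $t_1<5<t_2$. Let $A_t=\{j:S_{t-j,j}\ne0\}$. Orthogonality of rows $t_1-j$ and $t_2-j$ gives $A_{t_1}\cap A_{t_2}=\emptyset$. By \eqref{anti}, whenever these sets are non--empty:
\begin{itemize}
\item $A_3=\{0,1,2,3\}$, $A_7=\{2,3,4,5\}$ and $A_8=\{3,4,5\}$;
\item $A_4$ is a union of at least two of $\{0,4\},\{1,3\},\{2\}$;
\item $A_6$ is a union of at least two of $\{1,5\},\{2,4\},\{3\}$.
\end{itemize}
The only possibility is $(t_1,t_2)=(4,6)$ with $S_{13}=S_{24}=0$. Then $|S_{22}|=|S_{04}|/\sqrt5$. Rows $0,2,4$ being unit vectors, we get $|S_{23}|>|S_{05}|=|S_{14}|$, contrary to \eqref{five}.
\end{proof}

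\begin{thm}\label{exist}
Let $k,n\ge1$. There is a full holomorphic isometric embedding $\C P^1\to Q_n$ of degree $k$ if and only if $k-1\le n\le2k$ and $(k,n)$ is not one of
\[
(1,1),\ (2,2),\ (2,3),\ (3,2),\ (3,3),\ (4,4),\ (5,4).
\]
\end{thm}

\begin{proof}
For $k=1$ we have $\ker\mu=0$, and for $k=2$ we have $\ker\mu=\C J$. This settles these degrees. Necessity for $k\ge3$ follows from proposition \ref{model} and lemma \ref{small}.

For $k=3$, the singular values listed in the last proof give $r=2$ and $r=3$. The latter point is regular by lemma \ref{split}(1), since $m=1$.

For $k=4$, the tensor $J$ gives $r=0$. In the matrix above, with all other parameters zero, $(\alpha,\beta,\gamma)=(1,\frac12,-1)$ gives $r=2$ and $\xi=1$ gives $r=3$. A conormal at the latter point has $z,z^4\in\ker H$, so its rank is at most one. That point is therefore regular. In both degrees lemma \ref{spread} supplies the larger values of $r$.

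For $k\ge5$, proposition \ref{regular}(1) and lemma \ref{spread} give every $r\ge1$ if $k$ is odd, and every $r\ge2$ if $k$ is even. For even $k\ge6$, lemma \ref{polygon} with $s=k$ gives $r=0$. The polygon inequality there is strict, so it persists when the side $b_{k/2}$ is slightly shortened. This gives a solution with $|\epsilon_{k/2}|<1$, that is, $r=1$.

For odd $k\ge9$, proposition \ref{regular}(2) gives $r=0$. For $k=7$ take the symmetric matrix whose non--zero entries with $i<j$ are
\begin{align*}
S_{03}=-S_{47}&=\sqrt{6/13},& S_{07}=S_{34}&=\sqrt{7/13},\\
S_{56}=-S_{12}&=\sqrt{10/91},& S_{16}=S_{25}&=-9/\sqrt{91},
\end{align*}
and whose diagonal is zero. It is orthogonal. The non--trivial equations \eqref{anti} reduce to $35\cdot\frac6{13}=147\cdot\frac{10}{91}$ and $36\sqrt{7/13}=28\cdot9/\sqrt{91}$, both of which hold.
\end{proof}

\section{Rigidity of the real standard map}

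It is asserted in \cite{MNT} (Theorem 6.4 of the preprint) that for even $k$ every holomorphic isometric embedding $\C P^1\to Q_{k-1}$ of degree $k$ is the real standard map. The proof takes the subspace $\R^{k+1}\subset W$ inducing the map to be the invariant real form of $W$, and shows uniqueness for that subspace. In general other subspaces occur.

\begin{thm}\label{rigid}
Let $k$ be even. Every holomorphic isometric embedding $\C P^1\to Q_{k-1}$ of degree $k$ is image equivalent to the real standard map if and only if $k=2$ or $k=4$. For $k\ge6$ there are such embeddings which remain inequivalent to it after any isometry of $\C P^1$.
\end{thm}

\begin{proof}
Such an embedding is full by proposition \ref{model}. For $k=2,4$ use $\ker\mu=\C J$ and lemma \ref{small}. For $k\ge6$, lemma \ref{polygon} with $s=k$ gives a point of $\M_{k,k-1}$ outside the line $\C J$, and this line is invariant under $S^1\times\SU(2)$.
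\end{proof}

\begin{rem}\label{six}
For $k=6$, choose unit numbers with $\epsilon_0+6\epsilon_1+15\epsilon_2+10\epsilon_3=0$. The embedding has components $\sqrt{\epsilon_3}\,c_3z^3$ and
\[
\sqrt{\epsilon_j/2}\;c_j(z^j+z^{6-j}),\qquad i\sqrt{\epsilon_j/2}\;c_j(z^j-z^{6-j}),\qquad j=0,1,2.
\]
The non--degenerate quadrilaterals give a two--dimensional family in $\M_{6,5}$. The stabiliser in $\SU(2)$ of each member has the diagonal torus as its identity component. Rotating the family therefore shows that $\dim\M_{6,5}\ge4$.
\end{rem}

\section{Moduli space by gauge equivalence}

To bound the dimension from above we must control the singular points. We stratify them by the rank of a conormal, in the spirit of Birch's treatment of systems of forms \cite{Bir}.

Give $P_k$ an arbitrary Hermitian inner product. Let $\chi(p,r)$ be the least codimension of a fibre of $\mu$ in $\B_r(P_k)$, taken over all fibres and all inner products. By $(*)$,
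\begin{equation}\label{crude}
\chi(p,r)\ge2p-1.
\end{equation}
The regular part of a fibre has codimension $4p-2$. Let $\Sigma_\rho$ be the set of points of a given fibre $\mu^{-1}(\phi)$ having a conormal of rank $\rho\ge1$. Put
\[
p'=p-\rho,\qquad N=p+r,\qquad N'=p'+r.
\]
All codimensions are taken in $\B_r(P_k)$.

\begin{lemma}\label{A}
If $p'\ge1$, then $\codim\Sigma_\rho\ge\rho(N'-1)+\chi(p',r)$.
\end{lemma}

\begin{proof}
We first recall Sylvester's description of $W'=\ker H$. Let $g$ be the greatest common divisor of the binary forms in $W'$, of degree $j$. Then $W'P_k=gP_{2k-j}$. This is clear if $\dim W'=1$; otherwise $W'/g$ contains two coprime forms, whose multiples span $P_{2k-j}$. As $h$ annihilates this space, $W'=gP_{k-j}$ and $j=\rho$.

Up to scale, $g$ depends on $2\rho$ real parameters. Given $g$, the tensor $S_V\in\B_0(V)$ satisfies $\mu(S_V)\equiv\phi$ modulo $g$. Since $P_k=V\oplus gP_{k-\rho}$, the map $S^2V\to P_{2k}/gP_{2k-\rho}$ is onto. By $(*)$, $S_V$ ranges over a set of dimension at most $\rho(\rho+1)/2-\rho$. Given $g$ and $S_V$, the tensor $S'$ lies in one fibre of $\mu$ on $\B_r(gP_{k-\rho})$, of codimension at least $\chi(p',r)$ there. Now apply lemma \ref{split}(3).
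\end{proof}

\begin{lemma}\label{C}
If $\rho\ge12$, then $\codim\Sigma_\rho\ge\rho^2/4+7\rho/2+\rho N'-4p$.
\end{lemma}

\begin{proof}
Non--zero spaces of polynomials satisfy $\dim U_1U_2\ge\dim U_1+\dim U_2-1$, as one sees by comparing degrees. In the notation of lemma \ref{split}, scale $h$ so that $V_1$ has the largest dimension $l$ among the $V_\lambda$.

Along a smooth curve of functionals with $\dim V_1=l$, the form $\re\dot H$ vanishes on $V_1$. The restriction of $\dot H$ to $\C V_1$ is a complex linear function of $\dot h$ of rank $\dim(\C V_1)^2\ge2l-1$. Its real part therefore has real rank at least $2l-1$. Hence $h$ ranges over a set of dimension at most $4p-2-(2l-1)$.

Fix $h$. The splittings of the $V_\lambda$ with $\lambda\ne1$ contribute at most $(\rho-l)l/4$ parameters, and $S'$ at most $\dim\B_r(W')$. Fix these too. Varying the splitting of $V_1$ moves $S$ in the directions $v\otimes w+w\otimes v$, with $v\in V_1^+$ and $w\in V_1^-$. If both summands are non--zero, $(*)$ shows that $\mu(S)=\phi$ imposes at least $l-1$ conditions. So this splitting contributes at most $l^2/4-l+1$ parameters. That number is non--negative, so the bound also holds when one summand is zero. Altogether
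\[
\dim\Sigma_\rho\le4p+\max_{l\le\rho}\,l(\rho/4-3)+\dim\B_r(W').
\]
The maximum is attained at $l=\rho$, and lemma \ref{split}(3) concludes the proof.
\end{proof}

\begin{cor}\label{nine}
If $r\le2$ and $N\ge16$, then $\chi(p,r)\ge2p+9$.
\end{cor}

\begin{proof}
For the regular part, $4p-2\ge2p+9$. If $N'\ge4$, lemma \ref{A} and \eqref{crude} give $\codim\Sigma_\rho\ge2p+\rho(N'-3)-1$. This is at least $2p+11$, because the two positive factors have sum at least $13$. If $N'\le3$, then $\rho\ge13$, and lemma \ref{C} gives $\codim\Sigma_\rho\ge2p+\rho(\rho-10)/4>2p+9$.
\end{proof}

\begin{thm}\label{dimline}
Let $k-1\le n\le2k$, and suppose that $n\ge16$ or $n\ge k+2$. Then
\[
\dim\M_{k,n}=k(k-1)-\binom{2k-n+1}2,
\]
and $\M_{k,n}$ is a smooth manifold outside a closed subset of smaller dimension.
\end{thm}

\begin{proof}
The stated number is $\dim\B_r(P_k)-(4p-2)$. For $k\ge3$, \S4 provides a regular point with $r\le3$, and for $k\ge13$ one with $r=0$. For $k=2$ only $m=0$ is in question, and then every point is regular. If $n\ge16$ and $r\le2$, then $k\ge15$. So lemma \ref{spread} gives the lower bound in all cases. It remains to prove that $\codim\Sigma_\rho>4p-2$ in the zero fibre.

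Suppose $n\ge k+2$, that is, $r\ge3$. We show by induction on $p\ge r$ that this inequality holds in every fibre and for every inner product, so that $\chi(p,r)\ge4p-2$. For $p=r$ there are no singular points. Otherwise $p'\ge r$, so $N'\ge6$, and lemma \ref{A} gives
\[
\codim\Sigma_\rho\ge5\rho+4p'-2>4p-2.
\]

Suppose now that $r\le2$ and $N=n+2\ge18$. By lemma \ref{split}(1), $\rho\ge2$. There are three cases.

If $\rho=2$, lemma \ref{A} and corollary \ref{nine} give
\[
\codim\Sigma_2\ge2(p'-1)+2p'+9=4p-1.
\]

If $\rho\ge3$ and $N'\ge6$, lemma \ref{A} and \eqref{crude} give
\[
\codim\Sigma_\rho-(4p-2)\ge\rho(N'-5)-2p'+1\ge(\rho-2)(N'-5)-9.
\]
This is positive, because the two positive factors have sum at least $11$.

If $N'\le5$, then $\rho\ge13$. Lemma \ref{C} and $\rho-18\ge-N'$ give
\begin{align*}
\codim\Sigma_\rho-(4p-2)&\ge\rho(\rho-18)/4+N'(\rho-8)+2\\
&\ge N'(3\rho/4-8)+2>0.\qedhere
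\end{align*}
\end{proof}

\begin{rem}
The theorem omits only the pairs with $n\le15$ and $k\in\{n-1,n,n+1\}$. Formula \eqref{formula} is false for some of these. The spaces $\M_{2,1}$ and $\M_{4,3}$ are circles although \eqref{formula} is negative, and $\dim\M_{6,5}\ge4$ although \eqref{formula} equals $2$. We do not know whether there are other non--empty exceptions.
\end{rem}

\section{Flag manifolds}

We return to a general pair $(X,L)$. In place of explicit matrices we shall correct a random symmetric unitary matrix by a contraction argument.

Put $\kappa=2^{\dim X}$. Weyl's dimension formula writes $q/p$ as a product over the positive roots, in which $\dim X$ factors are at most $2$ and the others equal $1$. So $q\le\kappa p$. The letter $C$ denotes constants depending only on $\kappa$. We write $|\cdot|$ for the Hilbert--Schmidt norm, $\|\cdot\|$ for the operator norm, and $\|A\|_4^4=\tr(AA^*)^2$.

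For $x\in X$ let $z_x=(e_j(x))\in\C^p$, a unit vector defined up to phase, and let $a_x=\bar z_x\bar z_x^T$. Let $\Pi$ be the orthogonal projection of $S^2W$ onto $\HH=(\ker\mu)^\perp$. This irreducible module contains the unit vectors $a_x$, so Schur's lemma gives
\begin{equation}\label{schur}
p\int z_xz_x^*\,dx=1,\qquad \Pi A=q\int(z_x^TAz_x)\,a_x\,dx,
\end{equation}
where $dx$ is the invariant probability measure. The matrices of the forms $H$ of \S3 are the conjugates of the elements of $\HH$. The first statement below is an inequality of Berezin--Lieb type.

\begin{lemma}\label{BL}
\begin{enumerate}
\item For every $A\in\HH$ we have $\|A\|_4^4\le(q/p)^4\,p\int|z_x^TAz_x|^4dx$.
\item A complex subspace of $\HH$ consisting of matrices of rank at most $c$ has dimension at most $2\kappa^3c$.
\item The set of all elements of $\HH$ of rank at most $c$ has real dimension at most $8\kappa^3c$.
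\end{enumerate}
\end{lemma}

\begin{proof}
Write the singular values of $A$ as $s_j=v_j^TAv_j$ with $(v_j)$ orthonormal. By \eqref{schur},
\[
s_j\le\frac qp\int|z_x^TAz_x|\;p|z_x^*v_j|^2dx,
\]
and $p|z_x^*v_j|^2dx$ is a probability measure. Jensen's inequality and summation over $j$ give (1).

Let $A$ be a standard complex Gaussian vector in a subspace of dimension $D$ as in (2). Then $z_x^TAz_x$ is Gaussian of variance $b(x)\le1$, and $\int b=D/q$. Since $\E|z_x^TAz_x|^4=2b^2\le2b$, part (1) gives
\[
D^2\le\E|A|^4\le c\,\E\|A\|_4^4\le2c\kappa^3D.
\]

For (3), take a smooth point $A$ of a locus of constant rank. The tangent space there is a complex subspace of forms vanishing on $\ker A\times\ker A$. These have rank at most $2c$, so (2) applies.
\end{proof}

\begin{prop}\label{upper}
For every $r$, the singular points of $\B_r(W)\cap\ker\mu$ form a set of dimension at most $\dim\B_r(W)-2q-p/4+C$.
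\end{prop}

\begin{proof}
Define the \emph{excess} of a set $Z$ as $\dim Z-\dim\B_r(W)+2q$. Let $U\subset W$ have codimension $c$ and dimension at least $r$. The formula of lemma \ref{split}(3) gives
\begin{equation}\label{drop}
\dim\B_r(U)\le\dim\B_r(W)-cp/2.
\end{equation}
We claim that every fibre of $\mu$ on $\B_r(U)$ has excess at most $C-p/4$ if $c\ge1$, and that its singular part does so if $c=0$. For $c\ge c_0=16\kappa+1$ this follows from \eqref{drop}. For $c<c_0$ we use descending induction, which has at most $c_0$ steps.

A functional vanishing on $U^2$ has rank at most $2c$ on $W$. So $\dim U^2\ge q-C$ by lemma \ref{BL}(2), and the regular part of the fibre has excess at most $C-cp/2$.

Next consider the points with a conormal $h$ of rank $\rho\ge c_0$. There are at most $2q$ parameters for $h$. By lemma \ref{split} and \eqref{drop}, the excess is at most
\[
4q+\rho^2/4-\rho p/2\le4\kappa p-\rho p/4\le-p/4.
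\]

Finally, let $1\le\rho<c_0$. An extension of $h$ to $W^2$ has rank at most $\rho+2c\le3c_0$. By lemmas \ref{BL}(3) and \ref{split}(2), the pair $(h,S_V)$ depends on at most $C$ parameters. Given this pair, $S'$ lies in one fibre of $\mu$ on $\B_r(U')$, where $U'$ has codimension $c+\rho>c$ in $W$. The induction hypothesis applies.
\end{proof}

For $S\in\B_0(W)$ let $\tau A=S\bar AS$. This antilinear involution of $S^2W$ preserves all three norms. Let $\Lambda=\Pi\tau|_\HH$.

\begin{lemma}\label{random}
Let $S=UU^T$ with $U$ Haar distributed in $\mathrm U(p)$. Then $\E|\Pi S|^2\le C$ and $\E\|\Pi S\|_4^4\le C/p$. Moreover $\E\|\Lambda\|^4\to0$ as $p\to\infty$, uniformly for fixed $\kappa$.
\end{lemma}

\begin{proof}
For a unit vector $z$, the number $z^TSz$ is distributed as $\xi^T\xi/|\xi|^2$, with $\xi$ a standard Gaussian vector in $\C^p$. The length and direction of $\xi$ are independent, so for each fixed $j$
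\begin{equation}\label{mom}
\E|z^TSz|^{2j}=\E|\xi^T\xi|^{2j}/\E|\xi|^{4j}=O(p^{-j}).
\end{equation}
Since $z_x^T(\Pi S)z_x=z_x^TSz_x$, the first two claims follow from \eqref{schur} and lemma \ref{BL}(1).

The form $\langle\tau A,B\rangle$ on $\HH$ is symmetric, and $\langle\tau a_x,a_y\rangle=(z_x^TSz_y)^2$. Let $Z$ be the $p\times4$ matrix with columns $z_{x_1},\dots,z_{x_4}$, and put $g=Z^TSZ$. By \eqref{schur},
\[
\|\Lambda\|^4\le\tr\Lambda^4=q^4\int_{X^4}g_{12}^2\,\bar g_{23}^2\,g_{34}^2\,\bar g_{41}^2 .
\]
The polar decomposition of $Z$ shows that $g$ is distributed as $R^T\Gamma R$. Here $R=(Z^*Z)^{1/2}$ and $\Gamma=O^TO$, with $O$ a uniformly distributed $p\times4$ isometry.

Realise $O$ as $\Xi(\Xi^*\Xi)^{-1/2}$ with $\Xi$ a standard Gaussian matrix. By the law of large numbers and the central limit theorem, $\sqrt p\,\Gamma$ converges in law to a symmetric matrix whose entries with $i\le j$ are independent, centred, circular Gaussians. By \eqref{mom} and polarisation, all moments converge too.

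Thus $p^4\,\E(g_{12}^2\bar g_{23}^2g_{34}^2\bar g_{41}^2)$ is a polynomial in $R,\bar R$ of fixed degree, whose coefficients depend only on $p$ and converge. The limit polynomial vanishes at $R=1$. Finally, $\|R\|\le2$, and $\int|R^2-1|^2=12/p$ by \eqref{schur}. The last claim follows.
\end{proof}

\begin{prop}\label{newton}
If $p$ is large enough in terms of $\kappa$, then $\B_0(W)\cap\ker\mu$ contains a regular point.
\end{prop}

\begin{proof}
By lemma \ref{random} and Markov's inequality, there is $S=UU^T$ such that $A_0=-\Pi S$ satisfies
\[
\|A_0\|_4\le\tfrac1{20},\qquad\|\Lambda\|\le\tfrac1{10},\qquad\|\Lambda\|\,|A_0|\le\tfrac1{50}.
\]
For $A\in\HH$ write $A-\tau A=iUYU^T$. The matrix $Y$ is real and symmetric, so $\Psi(A)=Ue^{iY}U^T$ lies in $\B_0(W)$. We have $\Pi\Psi(A)=A-\Theta(A)$, where
\[
\Theta(A)=A_0+\Lambda A-\Pi\bigl(U(e^{iY}-1-iY)U^T\bigr).
\]
The function $e^{iY}-1-iY$ has Hilbert--Schmidt norm at most $\frac12\|Y\|_4^2$. By Duhamel's formula, its differential has norm at most $\|Y\|$.

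On the ball $|A-A_0|\le\frac1{20}$ we have $\|Y\|\le\frac15$, and hence $\|d\Theta\|\le\frac1{10}+\frac25=\frac12$. Also $|\Theta(A_0)-A_0|\le\frac1{50}+\frac1{200}=\frac1{40}$. So $\Theta$ is a contraction of this ball into itself. At its fixed point $\Pi\Psi(A)=0$, and $d(\Pi\Psi)=1-d\Theta$ is invertible. Therefore $\Psi(A)$ is a regular point in $\ker\mu$.
\end{proof}

\begin{thm}\label{flag}
For every $d$ there is $p_0$ with the following property. Let $X$ be a flag manifold of dimension $d$, and $L\to X$ an ample line bundle with $p=h^0(L)\ge p_0$. Then $X$ has a full holomorphic isometric embedding into $Q_n$ if and only if $p-2\le n\le2p-2$. In that case
\[
\dim\M_n=p(p+1)-2h^0(L^2)-\binom{2p-n-1}2,
\]
and $\M_n$ is a smooth manifold outside a closed subset of smaller dimension.
\end{thm}

\begin{proof}
Necessity is proposition \ref{model}. Proposition \ref{newton} and lemma \ref{spread} give existence and the lower bound. The regular points form a manifold of the stated dimension. For large $p$ the singular points have smaller dimension, by proposition \ref{upper}.
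\end{proof}

\begin{rem}
In each dimension only finitely many pairs $(X,L)$ have $h^0(L)<p_0$. We have not made $p_0$ explicit. The case $n=p-2$ says that $H^0(X,L)$ has an orthonormal basis whose squares sum to zero, whether or not it carries an invariant real structure.
\end{rem}

\section{Moduli space by image equivalence}

Replacing $F$ by $e^{i\theta}F$ multiplies $S$ by $e^{2i\theta}$. Every orbit of this action other than $\{0\}$ is a circle, so the preceding theorems carry over at once.

\begin{cor}
Under the hypotheses of theorem \ref{dimline} or theorem \ref{flag}, we have $\dim\mathbf M_n=\dim\M_n-1$. In particular, if $k-1\le n\le 2k$ and either $n\ge16$ or $n\ge k+2$, then the full holomorphic isometric embeddings $\C P^1\to Q_n$ of degree $k$, up to image equivalence, form a space of dimension
\[
k(k-1)-\binom{2k-n+1}2-1.
\]
\end{cor}

Dividing also by the rotations of $\C P^1$, as in \cite{CXX}, removes at most three further parameters. For fixed $r=n-k+1$ the dimension therefore grows like $k^2/2$, whereas the bound $r^2-11r+33$ does not depend on $k$.

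\end{document}
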